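# Sharp crossing-number bounds for the Conway polynomial and the Casson knot invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyak and Viro proved that a knot with an $n$-crossing diagram satisfies $|v_2|\le\lfloor n^2/8\rfloor$. We extend this to the whole Alexander polynomial: among such knots, a single two-strand torus knot maximizes $|\Delta(t)|$ for every $t>0$. We determine the exact maximum and minimum of the Vassiliev invariants $v_2$ and $v_3$ for every $n$. We also determine the maximum of every Conway coefficient to within a factor 2, and asymptotically in each fixed degree.

## 1. Introduction

Write the Conway polynomial of an oriented link as $\nabla_L(z)=\sum_j a_j(L)z^j$, with $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$. For a knot, $\Delta_K(t)=\nabla_K(t^{1/2}-t^{-1/2})$, and the Casson invariant is $v_2=a_2=\frac12\Delta_K''(1)$. Let $v_3$ be the Vassiliev invariant of degree 3 that changes sign under reflection and equals 1 on the positive trefoil.

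The torus link $T(2,N)$ has Conway polynomial
$$F_N(z)=\sum_j f_{N,j}z^j,\qquad f_{N,j}=\binom{(N-1+j)/2}{j}\quad\text{for }0\le j\le N-1,\ \ j\equiv N-1 \pmod 2,$$
and $f_{N,j}=0$ otherwise.

### Previous results

Let $K$ have a diagram with $n$ crossings.

* Polyak and Viro [PV, §1.2], improving on Lin and Wang [LW], proved $|v_2|\le\lfloor n^2/8\rfloor$. This is sharp for odd $n$. They noted that it can be lowered by 1 for even $n$, suggested that more is true, and asked about the lower bound. Okuda proved $v_2\ge-\lfloor n^2/16\rfloor$; see [Oh, §2.4].
* Willerton conjectured $|v_3|\le n(n^2-1)/24$ ([Wi]; [Oh, §2.4]), and Abe [Ab] treated torus knots. This inequality follows by counting the terms in Fiedler's formula, (8) below, so we regard it as known.
* Bar-Natan [BN] proved that invariants of degree $j$ are $O(n^j)$. The formula of Chmutov, Khoury and Rossi [CKR] gives $|a_j|\le\binom nj$.
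* For closed positive braids of genus $g$, Van Buskirk [VB] proved $a_{2k}\le\binom{g+k}{2k}$. Koseleff and Pecker [KP] proved related binomial bounds for two-bridge links.

### New results

In Theorems A and B, $L$ is an oriented link with $\mu$ components and $D$ is a diagram of $L$ with $n\ge1$ crossings. Define $N$ by
$$N\in\{n-1,n\},\qquad N\equiv\mu\pmod 2 .$$
Adding a kink if necessary, $T(2,N)$ also has an $n$-crossing diagram. Let $D^+$ be obtained from $D$ by making every crossing positive.

**Theorem A.** *For every real $z\ge0$,*
$$|\nabla_L(z)|\le\nabla_{D^+}(z)\le F_N(z).$$
*In particular, for a knot $K$ and $m=\lfloor (n-1)/2\rfloor$,*
$$|\Delta_K(t)|\le\Delta_{T(2,2m+1)}(t)=\frac{t^{m+1/2}+t^{-m-1/2}}{t^{1/2}+t^{-1/2}}\qquad\text{for all }t>0 .$$

The Polyak–Viro upper bound follows from the second-order term of this inequality at $t=1$.

Call a diagram *special* if all its crossings lie in one region of the complement of its Seifert circles.

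**Theorem B.** *For every $j\ge1$:*

1. *If $D$ is positive or special, then $|a_j(L)|\le f_{N,j}$.*
2. *For every $D$, $\ |a_j(L)|\le 2f_{N,j}$.*
3. *For every $D$, $\ |a_j(L)|\le f_{N,j}+C_jn^{j-1}$, where $C_j$ depends only on $j$.*

*Consequently, the maximum of $|a_{2k}|$ over knots with an $n$-crossing diagram is*
$$\frac{n^{2k}}{4^k(2k)!}+O_k(n^{2k-1}).$$

**Theorem C.** *If a knot $K$ has a diagram with $n\ge1$ crossings and $m=\lfloor (n-1)/2\rfloor$, then*
$$-\left\lfloor\frac{\lfloor n/2\rfloor^2}{4}\right\rfloor\le v_2(K)\le\frac{m(m+1)}2,\qquad |v_3(K)|\le\frac{m(m+1)(2m+1)}6 .$$
*Each bound is attained for every $n$.*

Theorem C answers both questions of Polyak and Viro exactly. Its new cases are:

| Case | Earlier bound | Sharp bound |
|---|---|---|
| upper bound on $v_2$, $n$ even | $\lfloor n^2/8\rfloor-1$ | $n(n-2)/8$ |
| lower bound on $v_2$, $n$ odd | $-\lfloor n^2/16\rfloor$ | $-\lfloor (n-1)^2/16\rfloor$ |
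| upper bound on $\pm v_3$, $n$ even | $n(n^2-1)/24$ | $n(n-1)(n-2)/24$ |

We do not prove that $|a_j|\le f_{N,j}$ holds for all diagrams and all $j$, although we expect it.

**Conventions.** Diagrams lie in $S^2$. A *shadow* is an oriented diagram without over/under information. All smoothings are oriented. The sign of a crossing $c$ is $\varepsilon(c)$, and $\varepsilon(S)=\prod_{c\in S}\varepsilon(c)$. The numbers of positive and negative crossings of $D$ are $p$ and $q$. A disconnected diagram has $\nabla=0$ for every choice of signs, so we assume that $D$ is connected.

## 2. Counting the leaves of a skein tree

### The tree

We use the standard descending algorithm (see [Ka], [CKR]). Choose a base point $*$ on an edge of $D$, order the edges, and walk along $D$ from $*$.

When a crossing is reached for the first time along its overstrand, go straight on. When it is reached for the first time along its understrand, make one of two choices:

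* **0**: switch the crossing and go straight on;
* **1**: smooth the crossing and follow the smoothing.

At a second visit, follow the current diagram. If the walk closes up while edges remain, restart on the first untraversed edge.

A completed run is a *leaf*. It is determined by its word of choices. Its diagram is descending, and hence represents an unlink.

Call a set $S$ of crossings a *state* if it is the set smoothed in a one-component leaf. Equivalently, smoothing $S$ gives a single closed curve $\gamma_S$, and on travelling along $\gamma_S$ from $*$, each crossing of $S$ is first reached along an understrand of $D$. The skein relation gives
$$\nabla_D(z)=\sum_{\text{states }S}\varepsilon(S)z^{|S|}. \tag{1}$$

Each smoothing changes the number of components by one, and smoothing all crossings gives at least two circles. Hence, whenever smoothing $S$ gives a single curve,
$$|S|\equiv N-1\pmod 2,\qquad |S|\le N-1 .$$
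Such sets $S$ exist: successively smooth crossings between distinct components.

For a state $S$, let $u(S)$ and $u'(S)$ count the crossings outside $S$ that $\gamma_S$ first reaches along an understrand and an overstrand of $D$, respectively. Thus $u+u'=n-|S|$. The word of $S$ has $|S|$ ones and $u(S)$ zeros.

**Lemma 1.** *For integers $j,U\ge0$, at most $\binom{U+j}{j}$ states have $|S|=j$ and $u(S)\le U$. The same holds with $u'$ in place of $u$.*

*Proof.* Write the word as $0^{e_1}1\,0^{e_2}1\cdots0^{e_j}1\,0^{e_{j+1}}$. The tuple $(e_1,\dots,e_j)$ determines the leaf, because every choice after the last 1 is 0. There are $\binom{U+j}j$ nonnegative tuples with sum at most $U$.

For the second statement, reverse the orientation of $D$. At a crossing of $S$, the first passage of $\gamma_S$ enters along the understrand and leaves along the overstrand. The second passage therefore leaves along the understrand, and so the reversed curve first reaches the crossing along the understrand. Thus the reversed diagram has the same states, with $u$ and $u'$ exchanged. ∎

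A similar forward and backward counting of walks appears in [SSZ].

### The effect of planarity

For a double point $c$ of a based closed curve, let $w(c)=\pm1$ be the orientation of the frame formed by the tangent vectors at the first and second passages. In a knot diagram, $w(c)=\varepsilon(c)$ if the first passage is over, and $w(c)=-\varepsilon(c)$ if it is under.

**Lemma 2.** *The sum $r=\sum_{c\notin S}w(c)$, computed on $\gamma_S$ from $*$, is the same for all $S$ whose smoothing is a single curve. It satisfies $r\equiv n-N+1 \pmod 2$. There are two base points whose values of $r$ differ by 2.*

*Proof.* Put the point at infinity in the face to the right of $*$. Then $*$ has the unbounded face of $\gamma_S$ on its right, for every $S$. Whitney's formula [Wh] says that the rotation number of $\gamma_S$ is $1-r$. Smoothing preserves the total rotation number, so $r$ does not depend on $S$.

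Clearly $r\equiv n-|S|\equiv n-N+1\pmod 2$. Finally, $\gamma_S$ has a double point $c$, since $|S|<n$. Moving $*$ through $c$ changes $w(c)$ and no other sign. ∎

### Positive diagrams

Suppose $D$ is positive. By Lemma 2 we may choose $*$ so that $|r|\ge n-N+1$. Reversing the orientation of all components negates $r$ and preserves $\nabla$, so assume $r\ge n-N+1$.

Positivity gives $r=u'(S)-u(S)$. Every state with $|S|=j$ therefore satisfies
$$u(S)=\frac{n-j-r}{2}\le\frac{N-1-j}{2}. \tag{2}$$
By (1) and Lemma 1,
$$0\le a_j(D)\le f_{N,j}\qquad\text{for positive }D. \tag{3}$$
The nonnegativity here is known from [VB] and [Cr].

### Proof of Theorem B(2)

Assume $a_j(D)\ne0$. Then $U=(N-1-j)/2$ is a nonnegative integer and $f_{N,j}=\binom{U+j}j$. By (1), $|a_j(D)|$ is at most the number of states of size $j$ with $\varepsilon(S)=\operatorname{sign}a_j(D)$. By Lemma 1, it suffices to choose $*$ so that all these states have $\min(u,u')\le U$.

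If $N=n$, then $u+u'=2U+1$, and any base point works.

If $N=n-1$, then $u+u'=2U+2$, so we need only exclude $u=U+1$. Let $k$ be the number of negative crossings in $S$. Replacing $\varepsilon(c)$ by $w(c)$ changes $u(S)$ signs in the sum $\sum_{c\notin S}\varepsilon(c)=p-q-j+2k$. Hence
$$r\equiv p-q-j+2k+2u(S)\pmod 4 .$$
For the states in question, the parity of $k$ is fixed. So for one of the two base points of Lemma 2, they all have $u(S)\equiv U\pmod2$. ∎

## 3. The positive diagram dominates

For a shadow $P$, let $\overline\nabla_P$ be the average of $\nabla$ over all diagrams with shadow $P$. For the coefficient of $z^2$, this average was studied by Polyak [Po]. Let $P_S$ be obtained from $P$ by smoothing $S$.

At a crossing $c$, the skein relation can be written as
$$\nabla_D=\tfrac12(\nabla_{D_+}+\nabla_{D_-})+\varepsilon(c)\tfrac z2\nabla_{D_0}.$$
Applying this at every crossing of a diagram $D$ with shadow $P$ gives
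$$\nabla_D(z)=\sum_S\varepsilon(S)\left(\frac z2\right)^{|S|}\overline\nabla_{P_S}(z), \tag{4}$$
where $S$ runs over all sets of crossings.

**Proposition 3.** *For every shadow $P$ and every real $z$, $\ \overline\nabla_P(z)\ge0$. If $P$ is special, then $\overline\nabla_P$ has nonnegative coefficients.*

*Proof.* We may assume that $P$ is connected and has a crossing. The Seifert circles cut $S^2$ into regions. Call two regions adjacent if they share a circle. The adjacency graph is a tree.

Let $\Gamma$ be the Seifert graph, with a vertex for each circle and an arbitrarily oriented edge for each crossing. Put $H=H_1(\Gamma;\mathbb Z)$, and write $\xi_c$ for the coefficient of the edge $c$ in $\xi\in H$. Let $H_R$ consist of the cycles supported on the crossings in the region $R$. Each circle separates the sphere, so a simple cycle of $\Gamma$ uses crossings from only one region. Hence $H=\bigoplus_R H_R$. Fix a basis adapted to this decomposition.

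For each choice of signs $\varepsilon$, Seifert's algorithm gives a surface with first homology $H$. Let $V_\varepsilon(\xi,\eta)=-\operatorname{lk}(\xi,\eta^+)$ be its Seifert form, with the sign chosen so that the positive Hopf link has form $(1)$. The Conway polynomial of this diagram at $z=x-x^{-1}$ is
$$\det(xV_\varepsilon-x^{-1}V_\varepsilon^{T}).$$

We use three standard properties of this form.

**(a)** Changing $c$ from negative to positive adds a full twist to its band, and so adds $\xi_c\eta_c$ to $V_\varepsilon(\xi,\eta)$.

**(b)** For $\xi,\eta\in H_R$,
$$V_\varepsilon(\xi,\eta)+V_\varepsilon(\eta,\xi)=\sum_c\varepsilon(c)\,\xi_c\eta_c .$$
Indeed, the discs and bands belonging to $R$ form a checkerboard surface, and its symmetrized Seifert form is its Goeritz form [GL].

**(c)** For $R\ne R'$, the two off-diagonal blocks $(R,R')$ and $(R',R)$ of $V_\varepsilon$ both vanish if the regions are not adjacent. At least one vanishes if they are adjacent.

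To see (c), note that in the first case the cycles have representatives with disjoint projections. In the second case the two checkerboard surfaces form a Murasugi sum: they lie on opposite sides of a sphere containing their common disc. Pushing a cycle off the surface towards its own side separates it from all cycles of the other summand.

Let $\overline V$ be the average of the $V_\varepsilon$. By (a), each sign enters $V_\varepsilon$ through a symmetric matrix of rank at most one. The determinant is therefore affine in each sign, and
$$\overline\nabla_P(x-x^{-1})=\det M,\qquad M=x\overline V-x^{-1}\overline V^{T}.$$

By (b), the diagonal blocks $\overline V_{RR}$ are skew-symmetric. So are the blocks $M_{RR}=(x+x^{-1})\overline V_{RR}$.

By (a), the off-diagonal blocks of $V_\varepsilon$ do not depend on $\varepsilon$. Using (c), orient each edge $R\to R'$ of the tree of regions so that $\overline V_{R'R}=0$. With $B=\overline V_{RR'}$ we then have
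$$M_{RR'}=xB,\qquad M_{R'R}=-x^{-1}B^{T}.$$
Since the graph is a tree, there are integers $k_R$ with $k_{R'}=k_R+1$ along every oriented edge. Conjugate $M$ by the diagonal matrix equal to $x^{k_R}$ on $H_R$. The diagonal blocks are unchanged, and the two blocks above become $B$ and $-B^T$.

Thus for $x>0$ the matrix $M$ is similar to a real skew-symmetric matrix, so $\det M\ge0$. Every real $z$ equals $x-x^{-1}$ for some $x>0$.

If $P$ is special, then $\overline V$ itself is skew-symmetric. So $\overline\nabla_P$ is zero when the rank of $H$ is odd, and equals $\det(\overline V)(z^2+4)^{g}$ when the rank is $2g$. ∎

**Proof of Theorem A.** For $z\ge0$, formula (4) and Proposition 3 give
$$|\nabla_D(z)|\le\sum_S(z/2)^{|S|}\,\overline\nabla_{P_S}(z)=\nabla_{D^+}(z).$$
By (3), this is at most $F_N(z)$. For a knot, $N=2m+1$ and $\nabla$ is even, which gives the statement for all $t>0$. ∎

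**Proof of Theorem B(1).** The positive case is (3). If $D$ is special, so is every $P_S$. Then (4) and Proposition 3 give $|a_j(D)|\le a_j(D^+)\le f_{N,j}$. ∎

## 4. The extreme values of the Casson invariant

Both sides of $\nabla_K(z)\le F_{2m+1}(z)$ are even polynomials with constant term 1. Letting $z\to0$ gives
$$v_2(K)\le f_{2m+1,2}=\frac{m(m+1)}2,$$
with equality for $T(2,2m+1)$.

For the lower bound, write $c\sim d$ if the chords of $c$ and $d$ cross in the Gauss diagram. The two formulas of [PV, §1.2] add up to the following statement: for any base point, $2v_2$ is the sum of $\varepsilon(c)\varepsilon(d)$ over the pairs $c\sim d$ in which one crossing is first passed over and the other is first passed under. Equivalently,
$$-4v_2=\sum_{\{c,d\}:\ c\sim d}\bigl(w(c)w(d)-\varepsilon(c)\varepsilon(d)\bigr). \tag{5}$$
For an integer $k\ge0$, put $\hat k=2\lfloor k/2\rfloor$.

**Proposition 4.** *A knot diagram with $p$ positive and $q$ negative crossings satisfies $-4v_2\le\hat p\,q$.*

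*Proof.* We use induction on the number of crossings. If $q=0$, every term of (5) is at most zero.

Otherwise choose a negative crossing $c$ and put the base point just before it. Smoothing $c$ splits the curve into closed curves $\gamma_1$ and $\gamma_2$, traversed in this order. Let $X$ be the set of crossings between $\gamma_1$ and $\gamma_2$, and $Y$ the set of their self-crossings. Thus $X=\{x:x\sim c\}$. Let $p_X,q_X,p_Y,q_Y$ count the positive and negative crossings in these sets, so that
$$p=p_X+p_Y,\qquad q=q_X+q_Y+1 .$$

Two closed curves in the sphere have algebraic intersection number zero. Apply this to $\gamma_1$ and $\gamma_2$. Apply it also to the loop between the two passages through $y\in Y$ and the curve $\gamma_i$ not containing $y$. We get
$$\sum_{x\in X}w(x)=0,\qquad \sum_{x\in X,\ x\sim y}w(x)=0\quad(y\in Y). \tag{6}$$

We now bound four groups of terms in (5).

*Pairs inside $Y$.* These give the sums (5) for the two knot diagrams on $\gamma_1$ and $\gamma_2$. By induction they contribute at most $\hat p_Yq_Y$.

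*Pairs containing $c$.* By (6), these contribute exactly $p_X-q_X$.

*Pairs between $X$ and $Y$.* By (6), a given $y\in Y$ contributes $-\varepsilon(y)\sum_{x\in X,\,x\sim y}\varepsilon(x)$, and this sum has an even number of terms. The contribution is therefore at most $q_X$ if $y$ is positive, and at most $\hat p_X$ if $y$ is negative. The total is at most $p_Yq_X+\hat p_Xq_Y$.

*Pairs inside $X$.* A term is positive only if the two crossings have equal $w$ and opposite $\varepsilon$, and then it equals 2. Let $\omega$ be the sum of $w$ over the positive crossings of $X$. By (6), the sum over the negative ones is $-\omega$. The contribution is at most
$$2\cdot\frac{(p_X+\omega)(q_X-\omega)+(p_X-\omega)(q_X+\omega)}4=p_Xq_X-\omega^2 .$$

Adding the four groups gives
$$-4v_2\le(\hat p_X+\hat p_Y)\,q_Y+(p-1)\,q_X+(p_X-\omega^2). \tag{7}$$
Since $\omega\equiv p_X\pmod 2$, we have $p_X-\omega^2\le\hat p_X$. So each of the three parenthesized expressions in (7) is at most $\hat p$, and $-4v_2\le\hat p\,(q_Y+q_X+1)=\hat p\,q$. ∎

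If $n$ is odd, we may reflect the diagram so that $p$ is odd. Thus for either parity of $n$ we have $\hat p+q\le2\lfloor n/2\rfloor$, and so $\hat pq\le\lfloor n/2\rfloor^2$. Since $v_2$ is an integer, the lower bound of Theorem C follows.

For sharpness, take the boundary of the plumbing of two unknotted annuli with $k$ and $-l$ full twists. This double twist knot has a diagram with $2k+2l$ crossings, and $\nabla=1-klz^2$. Choose $k+l=\lfloor n/2\rfloor$ with $|k-l|\le1$, and add a kink if $n$ is odd.

## 5. The extreme values of $v_3$

By reflection, it suffices to prove
$$v_3\le\frac14\binom{2m+2}3=\frac{m(m+1)(2m+1)}6 .$$
The right side equals $v_3(T(2,2m+1))$; see [Wi].

**Diagrams with a negative crossing.** Fiedler's formula [St, §2] reads, in our normalization,
$$4v_3=\sum_{S\in\mathcal T}\varepsilon(S)+\frac12\sum_{\{c,d\}:\ c\sim d}\bigl(\varepsilon(c)+\varepsilon(d)\bigr). \tag{8}$$
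Here $\mathcal T$ is the set of unordered triples of crossings whose arrows in the Gauss diagram either cross pairwise, or consist of two disjoint, equally directed arrows both crossed by the third.

Count the terms that can be positive. When $q\ge1$ we get
$$4v_3\le\binom p3+p\binom q2+\binom p2\le\binom p3+p\binom q2+q\binom p2\le\binom n3\le\binom{2m+2}3 .$$

**Positive diagrams.** Let $\mathcal H(v,z)$ be the HOMFLY polynomial, with $\mathcal H_+=v^2\mathcal H_-+vz\mathcal H_0$ and value 1 on the unknot. Put $v=e^h$. On knots, the coefficient of $hz^2$ is a Vassiliev invariant of degree at most 3 that changes sign under reflection. The positive trefoil has $\mathcal H=2v^2-v^4+v^2z^2$, so this coefficient is $2v_3$.

Use the tree of Section 2, with the base point and orientation chosen as for (2). Reversing the orientation does not change $\mathcal H$. A leaf with $u$ zeros, $j$ ones and $\ell$ components contributes
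$$v^{2u+j}z^j\left(\frac{v^{-1}-v}{z}\right)^{\ell-1}.$$
Only leaves with $(j,\ell)=(2,1)$ or $(3,2)$ contribute to the coefficient of $hz^2$. If $E$ is the number of leaves of the second kind, then
$$v_3=\sum_{\text{states }S,\ |S|=2}\bigl(u(S)+1\bigr)-E .$$

Consider a state with word $0^{e_1}1\,0^{e_2}1\,0^{e_3}$. Replace one of its last $e_3$ choices by 1, and choose 0 at every later opportunity. The resulting leaf smooths one further crossing of $\gamma_S$, so it has type $(3,2)$. Different states or different replacements give different leaves. Hence $E\ge\sum_S e_3$, and
$$v_3\le\sum_S(e_1+e_2+1).$$
The pair $(e_1,e_2)$ determines $S$, and $e_1+e_2\le m-1$ by (2). There are $k$ pairs with $e_1+e_2+1=k$, so
$$v_3\le\sum_{k=1}^m k^2=\frac{m(m+1)(2m+1)}6 .$$
This completes the proof of Theorem C. ∎

## 6. The asymptotic bound

Let $\bar a_k(P)$ be the coefficient of $z^k$ in $\overline\nabla_P$. We show that these averages are small, so that the terms with $|S|=j$ dominate the coefficient of $z^j$ in (4). A *flat move* is the shadow of a Reidemeister move.

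**Lemma 5.** *A flat move between shadows with at most $n$ crossings preserves $\bar a_0$ and $\bar a_1$. For $k\ge2$, it changes $\bar a_k$ by at most $\frac32n^{k-2}$.*

*Proof.* Fix the signs outside the move. Choose signs inside it, on both shadows, that make it a Reidemeister move. The opposite signs inside also make it a Reidemeister move. So the mean of $\nabla$ over these two choices is the same before and after the move.

On each side, apply the expansion (4) only at the crossings inside the move, of which there are at most three. The terms with $|S|$ odd cancel in the mean. The term $S=\emptyset$ is the average over all signs inside the move. At most three terms remain, each equal to $\pm z^2/4$ times an average of Conway polynomials of diagrams with at most $n$ crossings. By (1), these polynomials have $|a_{k-2}|\le n^{k-2}$. Now average over the signs outside. ∎

The $O(n^{3/2})$ bound in the next lemma is due to Chang and Erickson [CE]. We give a proof, based on their idea of contracting loops and tightening tangles, because we also need to control the intermediate shadows.

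**Lemma 6.** *A shadow with $n$ crossings can be made disconnected or crossingless by $O(n^{3/2})$ flat moves, through shadows with $O(n)$ crossings.*

*Proof.* We first describe how to sweep an arc across a disc. Suppose the disc is bounded by a simple subarc $\alpha$ of the shadow and an arc $\beta$ transverse to the shadow. Suppose its interior contains $e$ edges and no crossingless circle. Then $\alpha$ can be moved to $\beta$ by $O(e+1)$ flat moves, as follows.

If a face of the disc touching $\alpha$ has an interior crossing on its boundary, push $\alpha$ over that crossing. If it has on its boundary an edge with both ends on $\beta$, push $\alpha$ across the middle of that edge. Each step takes a bounded number of moves, and each crossing or edge is treated at most once. When neither step is possible, only disjoint arcs with at least one end on $\alpha$ remain. Remove those with both ends on $\alpha$, innermost first. Throughout, $\alpha$ carries $O(e+1)$ crossings.

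Now take a connected shadow with a crossing. Call a disc a *monogon* if its boundary is either an entire simple component, or a simple closed subarc of a component with exactly one corner at its vertex lying in the disc. Following a component until it first meets itself shows that monogons exist. Choose a monogon $\Omega$ that is minimal under inclusion.

The interior of $\Omega$ contains only simple arcs. Indeed, following a nonsimple arc from $\partial\Omega$ until it first meets itself would give a smaller monogon. So would following a closed component inside $\Omega$, starting from a point accessible from $\partial\Omega$ in the complement of that component.

Let there be $s$ arcs, with $A$ crossings among them. They have $2A+s$ edges.

* If $\partial\Omega$ is an entire component, shrink it to a small circle. This disconnects the shadow in $O(n)$ moves, and we stop.
* Otherwise, if $A\le2s^2$, shrink the loop and remove the resulting kink. This removes $g=2s+1$ crossings in $O(A+s+1)=O(g\sqrt n)$ moves.
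* Otherwise $A>2s^2$, and some arc carries at least $2A/s$ of the interior crossings. Move it so that it runs just inside $\partial\Omega$, where it has at most $2s$ crossings. This removes $g\ge A/s\ge\sqrt A$ crossings in $O(A)=O(g\sqrt n)$ moves.

Repeat while the shadow is connected and has a crossing. The numbers $g$ add up to at most $n$, which proves the lemma. ∎

A disconnected or crossingless shadow has $\bar a_k=0$ for $k\ge1$. By Lemmas 5 and 6, every shadow with at most $n$ crossings therefore satisfies
$$\bar a_k=O_k(n^{k-1/2})\qquad(k\ge1). \tag{9}$$

**Proof of Theorem B(3).** All constants below depend only on $j$. We may assume that $n$ is large and that $j\equiv N-1\pmod 2$. After reflection, we may also assume $q\le p$. Note that
$$f_{N,j}=2^{-j}\binom nj+O(n^{j-1}).$$

By (4) and (9),
$$a_j(D)=2^{-j}\sum_{|S|=j}\varepsilon(S)\,\bar a_0(P_S)+O(n^{j-1/2}),\qquad \bar a_0(P_S)\in\{0,1\}.$$
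At least $\binom pj$ sets of size $j$ have $\varepsilon(S)=1$, and at least $q\binom p{j-1}$ have $\varepsilon(S)=-1$. Both numbers are at least $\kappa qn^{j-1}$ for a constant $\kappa>0$. Hence
$$|a_j(D)|\le f_{N,j}-2^{-j}\kappa qn^{j-1}+O(n^{j-1/2}).$$
So there is a constant $C$ such that $|a_j(D)|\le f_{N,j}$ whenever $q\ge C\sqrt n$.

Suppose instead that $q<C\sqrt n$. Applying the skein relation at the negative crossings gives
$$a_j(D)=\sum_{S}(-1)^{|S|}\,a_{j-|S|}(D^+_S).$$
Here $S$ runs over the sets of negative crossings, and $D^+_S$ is $D^+$ with $S$ smoothed. By (3) and (1):

* the term $S=\emptyset$ lies in $[0,f_{N,j}]$;
* the terms with $|S|=1$ are nonpositive, and their sum is $O(qn^{j-1})=o(n^j)$;
* the remaining terms add up to $O(q^2n^{j-2})=O(n^{j-1})$.

Thus $-f_{N,j}\le a_j(D)\le f_{N,j}+O(n^{j-1})$ for large $n$. The last assertion of Theorem B follows by comparison with $T(2,N)$. ∎

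## References

[Ab] S. Abe, *On Vassiliev invariants of degrees 2 and 3 for torus knots*, Tokyo J. Math. 38 (2015), 331–337.

[BN] D. Bar-Natan, *Polynomial invariants are polynomial*, Math. Res. Lett. 2 (1995), 239–246.

[CE] H.-C. Chang and J. Erickson, *Untangling planar curves*, Discrete Comput. Geom. 58 (2017); arXiv:1702.00146.

[CKR] S. Chmutov, M. C. Khoury and A. Rossi, *Polyak–Viro formulas for coefficients of the Conway polynomial*, J. Knot Theory Ramifications 18 (2009); arXiv:0810.3146.

[Cr] P. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989), 535–552.

[GL] C. McA. Gordon and R. Litherland, *On the signature of a link*, Invent. Math. 47 (1978), 53–69.

[Ka] L. Kauffman, *On Knots*, Annals of Mathematics Studies 115, Princeton, 1987.

[KP] P.-V. Koseleff and D. Pecker, *On Alexander–Conway polynomials of two-bridge links*, arXiv:1301.4937.

[LW] X.-S. Lin and Z. Wang, *Integral geometry of plane curves and knot invariants*, J. Differential Geom. 44 (1996), 74–95.

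[Oh] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. 4 (2002), 377–572.

[Po] M. Polyak, *Invariants of curves and fronts via Gauss diagrams*, Topology 37 (1998), 989–1009.

[PV] M. Polyak and O. Viro, *On the Casson knot invariant*, J. Knot Theory Ramifications 10 (2001), 711–738; arXiv:math/9903158.

[SSZ] A. Sah, M. Sawhney and Y. Zhao, *Paths of given length in tournaments*, Combinatorial Theory 3 (2023).

[St] A. Stoimenow, *Positive knots, closed braids and the Jones polynomial*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 237–285; arXiv:math/9805078.

[VB] J. Van Buskirk, *Positive knots have positive Conway polynomials*, Lecture Notes in Math. 1144, Springer, 1985, 146–159.

[Wh] H. Whitney, *On regular closed curves in the plane*, Compositio Math. 4 (1937), 276–284.

[Wi] S. Willerton, *On the first two Vassiliev invariants*, Experiment. Math. 11 (2002); arXiv:math/0104061.
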